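\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}

\title{Approximate common fixed points of commuting nonexpansive mappings in hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is a long-standing question whether two commuting nonexpansive self mappings of a bounded convex set always have approximate common fixed points. We show that the answer is negative, even for isometries of a weakly compact convex subset of $L_1$. We then determine exactly when the answer is positive. In the setting of hyperbolic spaces, all nonexpansive actions of a cancellative commutative monoid on bounded convex sets have approximate common fixed points if and only if any two elements of the monoid are comparable under divisibility. When this condition holds, suitable Halpern and viscosity iterations compute such points, with an explicit and uniform polynomial bound. When it fails, the monoid acts by isometries on the unit ball of a space $\Cc(K)$ so that incomparable elements send every point to two points at distance $2$. We also show that, in contrast with the case of a single mapping, the iteration schemes for commuting pairs have no uniform rate of asymptotic regularity even on compact convex sets.
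\end{abstract}

\section{Introduction}

This paper is concerned with families of commuting nonexpansive self mappings of a bounded convex set $C$. The set lies in a normed space or in a hyperbolic space in the sense of Kohlenbach \cite{Koh05}, whose convex combinations are written with `$\oplus$'.

For a single nonexpansive mapping $T$, the convergence of the classical schemes depends on the geometry of the space, but the existence of approximate fixed points does not. If $C$ is complete and has diameter at most $b$, then Browder's implicit scheme
\begin{equation}\label{browder}
y_n=(1-\alpha_n)T(y_n)\oplus\alpha_n u
\end{equation}
satisfies $d(y_n,T(y_n))\le \alpha_n b$. The Krasnoselskii-Mann iteration is asymptotically regular in every normed space \cite{Ish76}, and it has a rate of asymptotic regularity which is uniform in the hyperbolic space and the mapping \cite{KL03}. Uniform rates are also known for Halpern's iteration \cite{Hal67} and for Moudafi's viscosity version of it \cite{Mou00}, see \cite{SS17,CL23}.

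For a sequence $(S_n)$ of nonexpansive mappings and a contraction $\phi$, the $(S_n)$-viscosity-Halpern iteration is
\begin{equation}\label{visc}
x_{n+1}=(1-\alpha_n)S_n(x_n)\oplus\alpha_n\phi(x_n).
\end{equation}
A constant $\phi$ gives the $(S_n)$-Halpern iteration. Suzuki \cite{Suz07} reduced the convergence of \eqref{visc} to this special case. Kohlenbach and Pinto \cite{KP21} made the reduction quantitative in all hyperbolic spaces and applied it, among other things, to Bauschke's cyclic scheme for finite families \cite{Bau96}. The rates in that application depend on a modulus which turns approximate fixed points of a product into approximate fixed points of each factor. This leads to a more basic issue: when does a family have points that are almost fixed by all of its members, and when can they be computed with a uniform bound?

The classical hypothesis on a family is commutativity. Commuting nonexpansive mappings have a common fixed point if $C$ is a compact convex subset of a Banach space (DeMarr \cite{DeM63}), and in that case explicit iterations converge to such a point (Ishikawa \cite{Ish79}, Suzuki \cite{Suz05}). Common fixed points also exist in bounded hyperconvex spaces (Baillon \cite{Bai88}) and in weakly compact convex sets all of whose nonempty closed convex subsets have the fixed point property (Bruck \cite{Bru74}). By the recent preprint \cite{OAI26}, Bruck's theorem applies in every reflexive space. None of these results says whether the approximate statement, which for one mapping needs no geometry, extends to two.

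\begin{quote}
{\bf Question.} Let $T,S$ be commuting nonexpansive self mappings of a nonempty bounded closed convex subset $C$ of a Banach space. Is there, for every $\eps>0$, a point $x\in C$ with $\|x-Tx\|\le\eps$ and $\|x-Sx\|\le\eps$?
\end{quote}

This is the problem of common approximate fixed points, see \cite{Wis03} and also \cite{Kha15}. To our knowledge it has remained open. Positive results are known for one-parameter semigroups under continuity assumptions \cite{Kha15,KKA16}.

In Section 3 we answer the question in the negative. Theorem \ref{L1} gives two commuting isometries of the weakly compact convex set $\{f\in L_1:|f|\le1\}$ into itself with
\begin{equation}\label{far}
\|Tf-Sf\|=2\quad\text{for every } f.
\end{equation}
The example is short. Its ingredients go back to the work of Schechtman \cite{Sch82} and Sine \cite{Sin82} on Alspach's mapping \cite{Als81}. As a consequence, Ishikawa's theorem on commuting families has no uniform quantitative version, whichever scheme is used (Corollary \ref{compact}).

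Our main result identifies the cause of this failure. Let $M$ be a cancellative commutative monoid. We prove in Theorem \ref{classification} that
\begin{quote}
\emph{all nonexpansive actions of $M$ on bounded convex subsets of hyperbolic spaces have approximate common fixed points if and only if, of any two elements of $M$, one divides the other.}
\end{quote}
For the necessity we construct an action of an arbitrary $M$ on a space $\Cc(K)$ in which \eqref{far} holds for all incomparable pairs at once (Theorem \ref{action}). For countable $M$ it can be transferred to $\Cc[0,1]$. The construction uses repeated amalgamation of metric spaces, in the spirit of Kat\v{e}tov's construction of the Urysohn space \cite{Kat88}.

The sufficiency is proved in Section 4. We choose the mappings $S_n$ in \eqref{visc} so that the iteration becomes a nonlinear average over a box in $\Z^k$, traversed in the order given by divisibility. For any $k$ members of the action, this yields a common $\eps$-fixed point after $O(\eps^{-k})$ steps (Theorem \ref{rate}). The result covers one-parameter semigroups without any continuity assumption. It also covers commuting families in which all mappings but one are surjective isometries.

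\section{Preliminaries}

\subsection{Hyperbolic spaces and actions}

A mapping $T$ between metric spaces is nonexpansive if $d(Tx,Ty)\le d(x,y)$ for all $x,y$, and an $r$-contraction if $d(Tx,Ty)\le r\,d(x,y)$ for all $x,y$, where $0\le r<1$. Isometries are not assumed to be surjective. We write $\N=\{0,1,2,\dots\}$.

Following \cite{Koh05}, a hyperbolic space is a metric space $(X,d)$ with a function $W:X\times X\times[0,1]\to X$ such that, for all points and parameters,
\begin{enumerate}
\item[(W1)] $d(z,W(x,y,\lambda))\le(1-\lambda)d(z,x)+\lambda d(z,y)$,
\item[(W2)] $d(W(x,y,\lambda),W(x,y,\lambda'))=|\lambda-\lambda'|\,d(x,y)$,
\item[(W3)] $W(x,y,\lambda)=W(y,x,1-\lambda)$,
\item[(W4)] $d(W(x,z,\lambda),W(y,w,\lambda))\le(1-\lambda)d(x,y)+\lambda d(z,w)$.
\end{enumerate}
We write $(1-\lambda)x\oplus\lambda y$ for $W(x,y,\lambda)$. By (W1), this point is at distance $\lambda d(x,y)$ from $x$. A set is convex if it is closed under these combinations. Normed spaces are hyperbolic spaces.

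A cancellative commutative monoid $M$ is written additively and regarded as a submonoid of its group of differences $G=M-M$. For $g,h\in G$ we put
\[ g\le h \quad :\Longleftrightarrow\quad h-g\in M. \]
This is a translation invariant preorder, and on $M$ it is the divisibility relation. Two elements $g,h$ are \emph{comparable} if $g\le h$ or $h\le g$. The invertible elements of $M$ form the group $M\cap(-M)$.

\begin{definition}
An action of $M$ on a metric space $C$ is a family $(T_m)_{m\in M}$ of nonexpansive self mappings of $C$ with $T_0={\rm Id}$ and $T_{m+m'}=T_mT_{m'}$. It has approximate common fixed points if
\[ \forall \eps>0\ \forall a_1,\dots,a_k\in M\ \exists x\in C\ \forall i\le k\ \left(d(x,T_{a_i}x)\le\eps\right). \]
\end{definition}

A commuting pair of nonexpansive mappings is the same thing as an action of $\N^2$, whose two generators are incomparable. In $\N$, in $[0,\infty)$, in $\N\times\Z^l$ and in every abelian group, any two elements are comparable.

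\subsection{Norms of polynomials}

For a set $Z$, let $\Q[Z]$ be the ring of formal polynomials with rational coefficients in the variables $\xi_z$, $z\in Z$. For $f:Z\to[-1,1]$, let $p(f)$ be the value of $p$ at $\xi_z=f(z)$. If $\rho\le2$ is a pseudometric on $Z$, we put
\[ K(Z,\rho):=\{f\in[-1,1]^Z : |f(z)-f(z')|\le\rho(z,z')\text{ for all }z,z'\in Z\}, \]
which is compact in the product topology, and
\[ \|p\|_\rho:=\max\{|p(f)|: f\in K(Z,\rho)\}\qquad(p\in\Q[Z]). \]

\begin{lemma}\label{poly}
\begin{enumerate}
\item[(i)] $\|\cdot\|_\rho$ is a seminorm with $\|\xi_z\|_\rho=1$ and $\|\xi_z-\xi_{z'}\|_\rho=\rho(z,z')$.
\item[(ii)] $\|p\|_\rho$ depends only on the restriction of $\rho$ to the finite set $Z_0$ of those $z$ for which $\xi_z$ occurs in $p$. It is nondecreasing in $\rho$.
\item[(iii)] If a net $(\rho_i)$ decreases pointwise to $\rho$ on $Z_0$, then $\|p\|_{\rho_i}\to\|p\|_\rho$.
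\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that the functions $1$ and $\rho(\cdot,z')-1$ belong to $K(Z,\rho)$. For (ii), every $f\in K(Z_0,\rho)$ extends to an element of $K(Z,\rho)$ by McShane's formula $z\mapsto\min\{1,\inf_{z_0\in Z_0}(f(z_0)+\rho(z,z_0))\}$, and the set $K(Z,\rho)$ grows with $\rho$. For (iii), the compact sets $K(Z_0,\rho_i)$ decrease to $K(Z_0,\rho)$, so the maxima of the continuous function $|p|$ on them converge to its maximum on $K(Z_0,\rho)$.
\end{proof}

\section{Commuting mappings without approximate common fixed points}

\subsection{An example in $L_1$}

Let $\Omega=\{-1,1\}\times[-1,1]^{\N}$ carry the product of the uniform probability measures. The space $L_1=L_1(\Omega)$ is order isometric to $L_1[0,1]$. The order interval
\[ C:=\{f\in L_1:|f|\le1\} \]
is convex and weakly compact, and it has diameter $2$.

\begin{theorem}\label{L1}
There are commuting nonexpansive mappings $T,S:L_1\to C$ such that
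\[ \|Tf-Sf\|=2\qquad\text{for all } f\in L_1. \]
In particular, $\max\{\|f-Tf\|,\|f-Sf\|\}\ge1$ for all $f$. Both mappings are isometric on $C$, and each of them has a fixed point.
\end{theorem}

\begin{proof}
For $\omega=(e,t_0,t_1,\dots)\in\Omega$ put $\theta\omega:=(-e,t_1,t_2,\dots)$. Then $\theta$ preserves the measure, and $t_0$ is independent of $\theta\omega$. Define
\[ (Tf)(\omega):=\begin{cases} 1&\text{if } t_0<f(\theta\omega),\\ -1&\text{otherwise,}\end{cases}\qquad\qquad Sf:=-Tf. \]
Let $f,g\in L_1$ and fix $\theta\omega$. Then $|Tf-Tg|$ equals $2$ for $t_0$ between $f(\theta\omega)$ and $g(\theta\omega)$, and it equals $0$ for almost all other $t_0$. The conditional probability of the first event is at most $\frac12|f(\theta\omega)-g(\theta\omega)|$, with equality if both values lie in $[-1,1]$. Integrating, we get $\|Tf-Tg\|\le\|f-g\|$, with equality for $f,g\in C$. The same then holds for $S$.

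If $g$ takes only the values $\pm1$, then $Tg=g\circ\theta$ almost everywhere. Applying this to $g=Tf$ and to $g=-Tf$, we obtain
\[ TSf=T(-Tf)=-(Tf)\circ\theta=-T(Tf)=STf. \]
Moreover, $\|Tf-Sf\|=2\|Tf\|=2$. Finally, $T$ fixes the constant $1$, and $S$ fixes the function $\omega\mapsto e$.
\end{proof}

The idea of replacing $f$ by the region under its graph is that of Schechtman \cite{Sch82}, who used it to study exact common fixed points. Sine \cite{Sin82} composed Alspach's mapping with the reflection of the order interval. The point here is that $T$ is odd on its range, although it is not odd on $C$. Hence $T$ commutes with $-T$.

In a bounded hyperconvex space, the sets of approximate fixed points are nonexpansive retracts \cite{Sin89}. Retractions of this kind, in the space itself or in an ultrapower, are the natural route to a positive answer (cf.\ \cite{Wis03}). They need not exist.

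\begin{corollary}
Let $C,T$ be as in Theorem \ref{L1}, and let $0\le\eps<2$. Then $F:=\{f\in C:\|f-Tf\|\le\eps\}$ is not a nonexpansive retract of $C$. Likewise, the fixed point set of an ultrapower of $T|_C$ is not a nonexpansive retract of the corresponding ultrapower of $C$.
\end{corollary}

\begin{proof}
Suppose that $R:C\to F$ is a nonexpansive retraction. Since $S$ is nonexpansive and commutes with $T$, we have $S(F)\subseteq F$. For $\alpha\in(0,1)$, Banach's principle gives $y\in C$ with $y=(1-\alpha)SRy$. The point $z:=SRy$ lies in $F$, and $\|y-z\|\le\alpha$. Hence $\|z-Sz\|=\|SRy-SRz\|\le\alpha$, and so $2=\|Tz-Sz\|\le\eps+\alpha$. This is false for small $\alpha$. The same argument, with $\eps=0$, applies in an ultrapower.
\end{proof}

Next we turn to compact sets, where common fixed points do exist. For self mappings $T,S$ of a convex set and a point $u$ of this set, define
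\[ E_0(T,S,u):=\{u\},\qquad E_{l+1}(T,S,u):={\rm co}\left(E_l\cup T(E_l)\cup S(E_l)\right), \]
where $E_l$ abbreviates $E_l(T,S,u)$.

\begin{corollary}\label{compact}
For every $n\in\N$ there are a compact convex subset $\hat C$ of a Banach space with diameter at most $2$, commuting nonexpansive mappings $\hat T,\hat S:\hat C\to\hat C$ and a point $u\in\hat C$ such that $\|\hat Tx-\hat Sx\|=2$ for all $x\in E_n(\hat T,\hat S,u)$.
\end{corollary}

\begin{proof}
Take $T,S$ from Theorem \ref{L1}, and let $D_l$ be the closure of $E_l(T,S,0)$. These sets are compact by induction and Mazur's theorem. Give $\hat C:=\prod_{0\le i,j\le n+1}D_{i+j}$ the maximum norm, and put $u:=0$ and
\[ (\hat Tx)_{i,j}:=\begin{cases}Tx_{i-1,j}&\text{if } i\ge1,\\ S^j0&\text{if } i=0,\end{cases}\qquad
(\hat Sx)_{i,j}:=\begin{cases}Sx_{i,j-1}&\text{if } j\ge1,\\ T^i0&\text{if } j=0.\end{cases} \]
These are nonexpansive self mappings of $\hat C$. They commute, since the $(i,j)$-th coordinate of both $\hat T\hat Sx$ and $\hat S\hat Tx$ is $TSx_{i-1,j-1}$ if $i,j\ge1$, and is $T^iS^j0$ otherwise.

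By induction on $l\le n$, all coordinates $x_{i,j}$ with $i,j\ge l$ of a point $x\in E_l(\hat T,\hat S,u)$ are equal. So for $x\in E_n(\hat T,\hat S,u)$, the $(n+1,n+1)$-th coordinates of $\hat Tx$ and $\hat Sx$ are $Tf$ and $Sf$ for one and the same $f$.
\end{proof}

Consider any explicit scheme which starts from $u$ and performs a prescribed finite list of convex combinations and applications of the two mappings in each step. Examples are Bauschke's scheme with starting point and anchor $u$, and the schemes of \cite{Ish79,Suz05}. Its first $N$ iterates lie in some $E_n$, where $n$ does not depend on the mappings. By Corollary \ref{compact}, no bound in terms of the diameter alone can guarantee that some iterate is moved by less than $1$ by both mappings. Thus the uniformity obtained in \cite{KL03} for one mapping has no counterpart for commuting pairs, even when convergence is known.

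\subsection{Admissible pseudometrics}\label{admissible}

The mappings of Theorem \ref{L1} satisfy $T^2=S^2$. We now show that this relation is irrelevant and that only the incomparability of $T$ and $S$ matters.

Throughout this subsection, $M$ is a cancellative commutative monoid with $M\cap(-M)=\{0\}$. So $\le$ is a partial order on $G$. We write $g<h$ if $g\le h$ and $g\ne h$.

\begin{definition}
Let $Y$ be the smallest set with the following property, where the label of a pair $y=(g,p)$ is $\ell(y):=g$. If $g\in G$ and $p\in\Q[\{z\in Y:\ell(z)>g\}]$, then $(g,p)\in Y$. For $L\subseteq G$, the subset $Y_L$ is defined in the same way, using only labels $g\in L$.
\end{definition}

Thus $Y$ is built in countably many stages, beginning with the pairs $(g,p)$ in which $p$ is constant. It is countable if $G$ is. Every point lies in $Y_F$ for some finite $F\subseteq G$. The group $G$ acts on $Y$ by shifting all labels. Recursively, $h+(g,p):=(h+g,p')$, where $p'$ results from $p$ by replacing each $\xi_z$ with $\xi_{h+z}$. Clearly $h+Y_L=Y_{h+L}$. One should think of $(g,p)$ as the formal image of the function $p$ under a mapping $T_g$.

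\begin{definition}
A pseudometric $\rho\le2$ on $Y_L$ is admissible if
\begin{enumerate}
\item[(A1)] $\rho((g,p),(g,q))\le\|p-q\|_\rho$ for all $(g,p),(g,q)\in Y_L$,
\item[(A2)] $\rho((g,\xi_z),z)=0$ for all $g\in L$ and $z\in Y_L$ with $\ell(z)>g$.
\end{enumerate}
\end{definition}

The zero pseudometric is admissible. By Lemma \ref{poly}(ii), the pointwise supremum of all admissible pseudometrics on $Y_L$ is admissible. We denote this largest one by $\rho_L$. Restrictions and translates of admissible pseudometrics are admissible. Therefore
\begin{equation}\label{mono}
\rho_L\le\rho_{L'}\ \text{ on } Y_{L'}\ \text{ for } L'\subseteq L,\qquad\quad
\rho_{h+L}(h+y,h+y')=\rho_L(y,y').
\end{equation}
Our task is to bound $\rho_L$ from below. We first add a single label.

\begin{lemma}\label{amalgam}
Let $U\subseteq G$ and $g\in G$, and suppose that no element of $U$ is $\le g$. Put $Z:=\{z\in Y_U:\ell(z)>g\}$. Then every admissible $\rho$ on $Y_U$ has an admissible extension $\tilde\rho$ to $Y_{U\cup\{g\}}$ such that, for $p,q\in\Q[Z]$ and $y\in Y_U$,
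\begin{align*}
\tilde\rho((g,p),(g,q))&=\min\{2,\|p-q\|_\rho\},\\
\tilde\rho((g,p),y)&=\min\Big\{2,\ \inf_{z\in Z}\big(\|p-\xi_z\|_\rho+\rho(z,y)\big)\Big\},
\end{align*}
where $\inf\emptyset=\infty$.
\end{lemma}

\begin{proof}
All labels used in building a point $y$ are $\ge\ell(y)$. So the label $g$ is not used by any point whose label lies in $U$. Hence $Y_{U\cup\{g\}}$ is the disjoint union of $Y_U$ and $\{g\}\times\Q[Z]$, and the formulas define a symmetric extension $\tilde\rho$ of $\rho$.

Truncation at $2$ preserves the triangle inequality, so we may check this inequality before truncating. It is immediate unless the intermediate point lies in one part and the two end points lie in the other. For $z,z'\in Z$, Lemma \ref{poly}(i) gives $\rho(z,z')=\|\xi_z-\xi_{z'}\|_\rho$. Consequently
\begin{align*}
\rho(y,z)+\|\xi_z-p\|_\rho+\|p-\xi_{z'}\|_\rho+\rho(z',y')&\ge\rho(y,y'),\\
\|p-\xi_z\|_\rho+\rho(z,y)+\rho(y,z')+\|\xi_{z'}-q\|_\rho&\ge\|p-q\|_\rho,
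\end{align*}
which settles these two cases.

For labels in $U$, conditions (A1) and (A2) involve only points of $Y_U$, and so they still hold. For the label $g$ they follow from the two formulas and Lemma \ref{poly}(ii).
\end{proof}

We call $L\subseteq G$ \emph{noetherian} if it contains no infinite strictly increasing sequence. Then every nonempty subset of $L$ has a maximal element. A subset $U\subseteq L$ is \emph{final} in $L$ if $h\in U$ and $h<h'\in L$ imply $h'\in U$. In this case $Y_U=\{y\in Y_L:\ell(y)\in U\}$.

\begin{lemma}\label{extend}
Let $L$ be noetherian and let $U$ be final in $L$. Then every admissible pseudometric on $Y_U$ has an admissible extension to $Y_L$.
\end{lemma}

\begin{proof}
Consider the admissible extensions to sets $Y_{U'}$, where $U'\supseteq U$ is final in $L$. Each instance of (A1) and (A2) involves only finitely many labels. So the union of a chain of such extensions is again one. By Zorn's lemma there is a maximal extension, defined on $Y_{U'}$ say.

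Suppose that $U'\ne L$, and take a maximal element $g$ of $L\setminus U'$. Then $U'\cup\{g\}$ is final in $L$. Since $U'$ is final, none of its elements is $\le g$. Lemma \ref{amalgam} now contradicts maximality.
\end{proof}

The next lemma says that a short route from $y$ to a point whose label is not below that of $y$ has to pass through a point with a strictly larger label than $y$.

\begin{lemma}\label{exit}
Let $L$ be noetherian and $y=(g,p)\in Y_L$.
\begin{enumerate}
\item[(i)] $\rho_L(y,(g,q))=\min\{2,\|p-q\|_{\rho_L}\}$ for all $(g,q)\in Y_L$.
\item[(ii)] If $y'\in Y_L$, $\ell(y')\not\le g$ and $\rho_L(y,y')<2$, then there is $z\in Y_L$ with
\[ \ell(z)>g\quad\text{and}\quad\rho_L(y,z)+\rho_L(z,y')<2. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U:=\{h\in L:h\not\le g\}$. Both $U$ and $U\cup\{g\}$ are final in $L$. Extend the restriction of $\rho_L$ to $Y_U$, first to $Y_{U\cup\{g\}}$ by Lemma \ref{amalgam} and then to $Y_L$ by Lemma \ref{extend}. The result $\tilde\rho$ is admissible, so $\tilde\rho\le\rho_L$.

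The first formula of Lemma \ref{amalgam} now gives `$\ge$' in (i), and `$\le$' follows from (A1). In (ii) we have $y'\in Y_U$ and $\tilde\rho(y,y')<2$. So the second formula gives $z\in Y_L$ with $\ell(z)>g$ and
\[ \|p-\xi_z\|_{\rho_L}+\rho_L(z,y')<2. \]
By (A2) and (A1), $\rho_L(y,z)=\rho_L(y,(g,\xi_z))\le\|p-\xi_z\|_{\rho_L}$, and the claim follows.
\end{proof}

\begin{lemma}\label{separate}
Let $c\in G$ be incomparable with $0$, and let $F\subseteq G$ be finite. Then $\rho_F(y,c+y)=2$ whenever $y$ and $c+y$ belong to $Y_F$.
\end{lemma}

\begin{proof}
If $nc>0$ and $-n'c>0$ for integers $n,n'\ge1$, then $nn'c$ is both $>0$ and $<0$, which is impossible. The assertion is symmetric in $c$ and $-c$. So we may assume that
\begin{equation}\label{sign}
nc\not>0\qquad\text{for all } n\in\N.
\end{equation}
Put $L:=F+\N c$. An infinite strictly increasing sequence in $L$ would have a subsequence $(h+n_ic)_i$ with a fixed $h\in F$. There would be $i<j$ with $n_i\le n_j$, and then $(n_j-n_i)c>0$, contrary to \eqref{sign}. So $L$ is noetherian. Since $c+L\subseteq L$, we have $c+Y_L\subseteq Y_L$, and \eqref{mono} gives
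\begin{equation}\label{shift}
\rho_L(c+y,c+z)\le\rho_{c+L}(c+y,c+z)=\rho_L(y,z)\qquad(y,z\in Y_L).
\end{equation}

Suppose that $\rho_L(y,c+y)<2$ for some $y\in Y_L$. Choose such a $y$ whose label is maximal. As $c\not\le0$, we have $\ell(c+y)\not\le\ell(y)$. By Lemma \ref{exit}(ii), there is $z\in Y_L$ with $\ell(z)>\ell(y)$ and $\rho_L(y,z)+\rho_L(z,c+y)<2$. Using \eqref{shift}, we get
\[ \rho_L(z,c+z)\le\rho_L(z,c+y)+\rho_L(c+y,c+z)\le\rho_L(z,c+y)+\rho_L(y,z)<2. \]
This contradicts the choice of $y$. Hence $\rho_L(y,c+y)=2$ for all $y\in Y_L$. Since $\rho_L\le\rho_F\le2$ on $Y_F$, the lemma follows.
\end{proof}

\begin{proposition}\label{limit}
There is a $G$-invariant pseudometric $\rho\le2$ on $Y$ such that
\begin{enumerate}
\item[(i)] $\rho((g,p),(g,q))=\min\{2,\|p-q\|_\rho\}$ for all $(g,p),(g,q)\in Y$,
\item[(ii)] $\rho((g,\xi_z),z)=0$ whenever $\ell(z)>g$,
\item[(iii)] $\rho(y,c+y)=2$ for all $y\in Y$ and all $c$ incomparable with $0$.
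\end{enumerate}
\end{proposition}

\begin{proof}
Any two points $y,y'$ lie in $Y_F$ for all sufficiently large finite sets $F\subseteq G$. By \eqref{mono}, $\rho_F(y,y')$ decreases as $F$ grows. Let $\rho(y,y')$ be the limit. This defines a pseudometric. It is $G$-invariant by \eqref{mono}, because translation permutes the finite subsets of $G$ and preserves inclusion.

Finite sets are noetherian, so (i) follows from Lemmas \ref{exit}(i) and \ref{poly}(iii). Item (ii) follows from (A2), and (iii) follows from Lemma \ref{separate}.
\end{proof}

\subsection{Actions on spaces of continuous functions}

\begin{theorem}\label{action}
Let $M$ be a cancellative commutative monoid. There are a compact Hausdorff space $K$, metrizable if $M$ is countable, and an action $(T_m)$ of $M$ on $\Cc(K)$ with the following properties, for all $x,y\in\Cc(K)$.
\begin{enumerate}
\item[(i)] If $m$ is invertible, then $T_m={\rm Id}$. Otherwise
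\[ \|T_mx\|=1\quad\text{and}\quad\|T_mx-T_my\|=\min\{2,\|x-y\|\}. \]
\item[(ii)] If $a,a'\in M$ are incomparable, then $\|T_ax-T_{a'}x\|=2$.
\end{enumerate}
In particular, $M$ acts by isometries on the closed unit ball of $\Cc(K)$.
\end{theorem}

\begin{proof}
Let $H:=M\cap(-M)$. The image of $M$ in $G/H$ has no invertible element other than $0$. Since $M+H=M$, two elements of $M$ are comparable exactly if their images are. An action of the image gives an action of $M$, so we may assume that $H=\{0\}$.

Take $\rho$ from Proposition \ref{limit}, and put
\[ Z:=\{z\in Y:\ell(z)>0\},\qquad K:=K(Z,\rho). \]
If $M$ is countable, then so is $Z$, and $K$ is metrizable. Each $p\in\Q[Z]$ defines a continuous function on $K$ whose supremum norm is $\|p\|_\rho$. By the Stone-Weierstrass theorem these functions are dense in $\Cc(K)$.

Put $T_0:={\rm Id}$. For $m\in M\setminus\{0\}$ and $p\in\Q[Z]$, the point $m+(0,p)$ belongs to $Z$, and we define
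\[ T_mp:=\xi_{m+(0,p)}. \]
By Lemma \ref{poly}(i), the invariance of $\rho$ and Proposition \ref{limit}(i), we have $\|T_mp\|=1$ and
\[ \|T_mp-T_mq\|=\rho((0,p),(0,q))=\min\{2,\|p-q\|\}. \]
So $T_mp$, as an element of $\Cc(K)$, depends only on the function defined by $p$. Moreover, $T_m$ extends by continuity to a mapping of $\Cc(K)$ which satisfies (i).

Let $m,m'\in M\setminus\{0\}$ and $p\in\Q[Z]$, and put $z:=m'+(0,p)$. Then
\[ T_mT_{m'}p=T_m\xi_z=\xi_{m+(0,\xi_z)},\qquad T_{m+m'}p=\xi_{m+z}. \]
The distance between these two functions is $\rho((0,\xi_z),z)$, which is $0$ by Proposition \ref{limit}(ii). By density, $T_mT_{m'}=T_{m+m'}$.

Finally, let $a,a'\in M$ be incomparable. Then both are nonzero, and $c:=a'-a$ is incomparable with $0$. With $y:=a+(0,p)$, Proposition \ref{limit}(iii) gives $\|T_ap-T_{a'}p\|=\rho(y,c+y)=2$. Now (ii) follows by density.
\end{proof}

\begin{corollary}\label{C01}
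Every countable cancellative commutative monoid has an action on $\Cc[0,1]$ which leaves the closed unit ball invariant and satisfies $\|T_ax-T_{a'}x\|=2$ for all $x$ and all incomparable $a,a'$.
\end{corollary}

\begin{proof}
Take $K$ and $(T_m)$ from Theorem \ref{action}, and let $\Delta\subseteq[0,1]$ be the Cantor set. We use the following form of Milutin's theorem \cite{Mil66,Pel68}. For a nonempty compact metrizable $K$, there are a continuous surjection $\psi:\Delta\to K$ and a linear operator $A:\Cc(\Delta)\to\Cc(K)$ of norm one with $A(x\circ\psi)=x$ for all $x\in\Cc(K)$.

Let $Jx\in\Cc[0,1]$ be the extension of $x\circ\psi$ which is affine on the gaps of $\Delta$, and put $Qy:=A(y|_\Delta)$. Then $J$ is a linear isometry, $\|Q\|\le1$ and $QJ={\rm Id}$. Let $m$ act as the identity if it is invertible, and as $JT_mQ$ otherwise. The sum of a noninvertible element and any element of $M$ is noninvertible. So this is an action, and it has the stated properties.
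\end{proof}

\section{Rates for approximate common fixed points}

We now assume that any two elements of the cancellative commutative monoid $M$ are comparable, i.e.\ that $G=M\cup(-M)$. Let $a_1,\dots,a_k\in M$. Define $\pi:\Z^k\to G$ by $\pi(\nu):=\sum_i\nu^{(i)}a_i$, where $\nu^{(i)}$ is the $i$-th coordinate of $\nu$.

Call a nonzero $\nu\in\Z^k$ positive if either $\pi(\nu)\in M\setminus(-M)$, or $\pi(\nu)\in M\cap(-M)$ and the first nonzero coordinate of $\nu$ is positive. Sums of positive elements are positive, and for $\nu\ne0$ exactly one of $\nu$ and $-\nu$ is positive. So we obtain a translation invariant total order $\prec$ on $\Z^k$. The unit vectors $e_1,\dots,e_k$ are positive, and $\nu\succeq0$ implies $\pi(\nu)\in M$. Given an action of $M$, we write
\[ T^\nu:=T_{\pi(\nu)}\qquad(\nu\succeq0). \]

For $N\ge1$, list the box $B_N:=\{0,\dots,N-1\}^k$ in decreasing order,
\begin{equation}\label{list}
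\nu_0\succ\nu_1\succ\dots\succ\nu_{N^k-1}=0.
\end{equation}
This list depends only on $M$, on $a_1,\dots,a_k$ and on $N$.

\begin{theorem}\label{rate}
Let $C$ be a nonempty convex subset of a hyperbolic space with diameter at most $b$, and let $(T_m)$ be an action of $M$ on $C$. Let $\phi:C\to C$ be an $r$-contraction, and let $\delta\in(0,1]$ satisfy $r\le1-\delta$. For $x_0\in C$ and $n<N^k-1$, define $x_{n+1}$ by \eqref{visc} with
\[ S_n:=T^{\nu_n-\nu_{n+1}},\qquad\alpha_n:=\frac{2}{\delta n+2}. \]
Then $x:=x_{N^k-1}$ satisfies
\[ d(x,T_{a_i}x)\le\frac{16b}{\delta N}\qquad(i=1,\dots,k). \]
In particular, a common $\eps$-fixed point of $T_{a_1},\dots,T_{a_k}$ is obtained in fewer than $\lceil16b/(\delta\eps)\rceil^k$ steps. For the Halpern iteration one may take $\delta=1$.
\end{theorem}

\begin{proof}
Use the formula for $\alpha_n$ for all $n\in\N$. We have $\alpha_0=1$ and, for $n\ge1$,
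\begin{equation}\label{alpha}
\alpha_{n-1}-\alpha_n=\frac{\delta}{2}\alpha_{n-1}\alpha_n,\qquad\text{hence}\quad\alpha_{n-1}\le\frac32\alpha_n.
\end{equation}

We associate a point $w(F)\in C$ with every nonempty finite $F\subseteq\Z^k$. If $F$ is a singleton, put $w(F):=x_0$. If $|F|=n+2$, let $\mu_1\prec\mu_2$ be its two least elements, and put $F^-:=F\setminus\{\mu_1\}$ and
\[ w(F):=(1-\alpha_n)T^{\mu_2-\mu_1}w(F^-)\oplus\alpha_n\phi(w(F^-)). \]
Then $w(F)$ does not change when $F$ is translated. By induction $x_n=w(\{\nu_0,\dots,\nu_n\})$, so $x=w(B_N)$. Furthermore, for $|F|=n+2$,
\begin{equation}\label{first}
d\left(w(F),T^{\mu_2-\mu_1}w(F^-)\right)\le b\alpha_n.
\end{equation}

We claim that, for $|F|=n+2$ and $\nu\in F^-$,
\begin{equation}\label{delete}
d\left(w(F),w(F\setminus\{\nu\})\right)\le4b\alpha_n.
\end{equation}
We use induction on $n$. The case $n=0$ is trivial. Let $n\ge1$, and let $\mu_3$ be the third least element of $F$.

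Suppose first that $\nu=\mu_2$, and put $y:=T^{\mu_3-\mu_1}w(F\setminus\{\mu_1,\mu_2\})$. Applying \eqref{first} to $F$ and to $F^-$, and using that $T^{\mu_2-\mu_1}$ is nonexpansive, we get $d(w(F),y)\le b\alpha_n+b\alpha_{n-1}$. Applying \eqref{first} to $F\setminus\{\mu_2\}$, we get $d(y,w(F\setminus\{\nu\}))\le b\alpha_{n-1}$. By \eqref{alpha}, the sum of these bounds is at most $4b\alpha_n$.

Suppose now that $\nu\succ\mu_2$, and put $y:=w(F^-)$ and $y':=w(F^-\setminus\{\nu\})$. By the induction hypothesis, $d(y,y')\le4b\alpha_{n-1}$. The two least elements of $F\setminus\{\nu\}$ are again $\mu_1$ and $\mu_2$, so
\[ w(F\setminus\{\nu\})=(1-\alpha_{n-1})T^{\mu_2-\mu_1}y'\oplus\alpha_{n-1}\phi(y'). \]
Using (W4), (W2) and \eqref{alpha}, we obtain
\begin{align*}
d(w(F),w(F\setminus\{\nu\}))&\le(1-\delta\alpha_n)d(y,y')+b(\alpha_{n-1}-\alpha_n)\\
&\le4b\alpha_{n-1}-8b(\alpha_{n-1}-\alpha_n)+b(\alpha_{n-1}-\alpha_n)\\
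&=4b\alpha_n-3b(\alpha_{n-1}-\alpha_n)\le4b\alpha_n.
\end{align*}
This proves \eqref{delete}.

For sets $F$ with $\min F\succeq0$, put $v(F):=T^{\min F}w(F)$. If $|F|=n+2$, then $\alpha_n\le2/(\delta|F|)$. So \eqref{first}, for $\nu=\min F$, and \eqref{delete}, for all other $\nu\in F$, give
\begin{equation}\label{lip}
d\left(v(F),v(F\setminus\{\nu\})\right)\le\frac{8b}{\delta|F|}\qquad(\nu\in F).
\end{equation}
We have $v(B_N)=x$ and, by translation invariance, $v(B_N+e_i)=T_{a_i}x$. Each of the sets $B_N$ and $B_N+e_i$ is obtained from their union by deleting $N^{k-1}$ elements, one at a time. Each deletion is made from a set with more than $N^k$ elements. Hence \eqref{lip} yields
\[ d(x,T_{a_i}x)\le2N^{k-1}\cdot\frac{8b}{\delta N^k}=\frac{16b}{\delta N}. \qedhere \]
\end{proof}

For $k=1$ all $S_n$ are equal, and we recover a linear rate of the kind proved by Sabach and Shtern \cite{SS17}, from whom we have taken the form of the parameters $\alpha_n$. For affine mappings and constant $\phi$, the point $x$ is a weighted ergodic average over the F{\o}lner set $B_N$. The order \eqref{list} allows this average to be formed one term at a time, without moving any mapping across a convex combination.

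\begin{remark}
For Halpern iterations, the exponent $k$ in Theorem \ref{rate} cannot be improved. Let $\Z^k$ act by translations on the probability vectors in $\ell_1(\Z^k)$, and take a unit vector as starting point and anchor. For any choice of the parameters $\alpha_n$ and of the translations $S_n$, the support of $x_n$ has at most $n+1$ points. By H\"older's inequality and the discrete Gagliardo-Nirenberg inequality $\|x\|_{k/(k-1)}\le\frac12\max_i\|x-T_{e_i}x\|_1$, we get
\[ \max_i\|x_n-T_{e_i}x_n\|_1\ge2(n+1)^{-1/k}. \]
\end{remark}

\begin{corollary}\label{examples}
Let $C$ be a nonempty bounded convex subset of a hyperbolic space. The following families have approximate common fixed points, with the bound of Theorem \ref{rate}:
\begin{enumerate}
\item[(i)] every semigroup $(T_t)_{t\ge0}$ of nonexpansive self mappings of $C$, with no assumption on the dependence on $t$;
\item[(ii)] every commuting family consisting of one nonexpansive self mapping and finitely many surjective isometries of $C$.
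\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{rate} with $M=[0,\infty)$ and with $M=\N\times\Z^l$, respectively.
\end{proof}

For one-parameter semigroups, the results of \cite{Kha15,KKA16} build on a theorem of Suzuki \cite{Suz06} and assume a form of equicontinuity in $t$. Part (i) needs no such assumption for finite sets of parameters. In part (ii) the isometries need not preserve convex combinations. By Theorem \ref{L1}, the conclusion fails as soon as two of the isometries are allowed to be nonsurjective.

Together, Sections 3 and 4 give the characterization announced in the introduction.

\begin{theorem}\label{classification}
For a cancellative commutative monoid $M$, the following are equivalent.
\begin{enumerate}
\item[(i)] Any two elements of $M$ are comparable.
\item[(ii)] Every action of $M$ on a nonempty bounded convex subset of a hyperbolic space has approximate common fixed points.
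\item[(iii)] Every action of $M$ by isometries on the closed unit ball of a Banach space has approximate common fixed points.
\end{enumerate}
If $M$ is countable, these are also equivalent to:
\begin{enumerate}
\item[(iv)] Every action of $M$ on the closed unit ball of $\Cc[0,1]$ has approximate common fixed points.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{rate} with a constant $\phi$, (i) implies (ii). Clearly (ii) implies (iii) and (iv). Suppose that $a,a'\in M$ are incomparable. The actions of Theorem \ref{action} and, for countable $M$, of Corollary \ref{C01} satisfy
\[ \|x-T_ax\|+\|x-T_{a'}x\|\ge\|T_ax-T_{a'}x\|=2 \]
for every $x$. So (iii) fails, and so does (iv) if $M$ is countable.
\end{proof}

\begin{remark}
Our counterexamples lie in $L_1$ and in spaces of continuous functions. We do not know whether the question of the introduction also has a negative answer in $c_0$ or in $\ell_1$.
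\end{remark}

\end{document}
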